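\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\tr}{t_{\mathrm r}}
\newcommand{\tc}{t_{\mathrm c}}
\newcommand{\Prow}{P_{\mathrm r}}
\newcommand{\Pcol}{P_{\mathrm c}}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\ve}{\mathbf e}
\newcommand{\vr}{\mathbf r}
\newcommand{\vc}{\mathbf c}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sig}{sig}

\begin{document}

\title{Multiple Criss-Cross Deletion Correcting Codes\\ with Optimal Redundancy}
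\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to an additive constant, the redundancy needed to protect a $q$-ary $n\times n$ array against the deletion of $\tr$ rows and $\tc$ columns. Let $q\ge2$ and $\tr,\tc\ge1$ be fixed and put $t=\tr+\tc$. The optimal redundancy was known to lie between $tn+t\log_q n-O(1)$ and $tn+2t\log_q n+O(1)$ symbols, and the lower bound was known to be attained when $\tr=\tc=1$.

It is shown that the lower bound is attained for all $\tr$ and $\tc$. A code with redundancy $tn+t\log_q n+O(1)$ is constructed, together with a deterministic encoder and decoder that run in time polynomial in $n$. This answers a question of Sun and Ge. The same code corrects the insertion of $\tr$ rows and $\tc$ columns.
\end{abstract}

\section{Introduction}\label{sec:intro}

Synchronization errors occur in DNA-based storage, in racetrack memories and in file exchange. Their study goes back to Levenshtein~\cite{Lev}, who showed that the optimal redundancy of a binary code of length $n$ correcting $t$ deletions is between $t\log_2 n-O(1)$ and $2t\log_2 n+O(1)$. For $t=1$ the Varshamov--Tenengolts (VT) codes~\cite{VT} meet the lower bound. For $t\ge2$ the coefficient $2t$ was recently lowered to $2t-1$ by En Gad~\cite{EnGad}, and a gap remains.

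Bitar, Welter, Smagloy, Wachter-Zeh and Yaakobi~\cite{Bitar} considered a two-dimensional version, in which an $n\times n$ array loses $\tr$ rows and $\tc$ columns. For $\tr=\tc=1$ and $n\ge41$ they proved that the redundancy is at least $2n-3+2\log_q n$. They gave binary codes with redundancy $2n+4\log_2n+O(1)$, and $2n+9\log_2 n+O(1)$ with an explicit encoder. The gap to the lower bound was reduced to $O(\log\log n)$ by Chee, Hagiwara and Vu~\cite{Chee} and to $O(1)$ by Sun and Ge~\cite{SunGe}. Liu, Jiang, Huang and Hou~\cite{Liu} obtained an $O(1)$ gap with an efficient encoder when $q=\Omega(n)$. For fixed $q$, Li, Sun and Ge~\cite{LSG} proved that the optimum is $2n-1+2\log_qn+o(1)$ and came within $O(1)$ of it with linear-time algorithms.

Much less is known when several rows or columns are deleted. Put $t=\tr+\tc$. The binary constructions in~\cite{Chee,Welter} have redundancy $tn+O(\log^2n)$. Sun and Ge~\cite{SunGe} proved a lower bound of $tn+t\log_qn-O(1)$ and a non-constructive Gilbert--Varshamov upper bound of $tn+2t\log_qn+O(1)$, which is the best upper bound we are aware of. They settled the case where the deleted rows and the deleted columns are consecutive, and asked whether their lower bound can be attained for arbitrary deletions~\cite[Section~VII]{SunGe}.

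In this paper we show that it can, with polynomial-time encoding and decoding. As in~\cite{Bitar,Welter}, the decoder first locates the deletions using narrow strips of the array and then corrects erasures. As in~\cite{Roth,Welter}, the erasures are handled by a rank-metric code. The main new tool is a \emph{register}, which is a Reed--Solomon coset whose syndrome encodes a large table. The decoder does not know the syndrome. Nevertheless, for one extra check symbol, it can read the table entry whose address is given by the erased coordinates. This imitates a round of interaction in which the receiver tells the sender what to send (compare~\cite{Orlitsky}). Once the deletions are located, the decoder recomputes the table, and the same parities serve to correct erasures. Adding information onto existing parities is reminiscent of piggybacking in distributed storage~\cite{Rashmi}. Other borrowed ingredients are credited where they are used.

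Section~\ref{sec:def} fixes the notation and Section~\ref{sec:results} summarizes the results. Section~\ref{sec:bound} proves the sphere-packing bound. Section~\ref{sec:comp} develops the components of the code, and Section~\ref{sec:cons} assembles them and gives the encoder and the decoder. Section~\ref{sec:concl} lists open problems.

\section{Definitions and Preliminaries}\label{sec:def}

Let $\Sigma_q=\{0,\dots,q-1\}$, $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$. The entry of an array $\bX$ in the cell $(i,j)$ is $X_{i,j}$, and $\ve_i$ is the $i$-th unit column vector. A \emph{line} is a row or a column. Throughout, $q\ge 2$ and $\tr,\tc\ge1$ are fixed, $t=\tr+\tc$, and $n$ is sufficiently large. Implied constants and exponents of running times may depend on $q,\tr,\tc$.

\begin{definition}
The deletion ball $\mathbb D_{\tr,\tc}(\bX)$ is the set of arrays obtained from $\bX$ by deleting $\tr$ rows and $\tc$ columns. A set $\cC\subseteq\Sigma_q^{n\times n}$ is a \emph{$(\tr,\tc)$-criss-cross deletion correcting code} if the deletion balls of its elements are pairwise disjoint. Insertion correcting codes are defined analogously. The \emph{redundancy} of $\cC$ is $R(\cC)=n^2-\log_q|\cC|$.
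\end{definition}

Besides Bertrand's postulate, we use four standard facts.
\begin{itemize}
\item[(F1)] For every prime $\ell$ and every $n'>t$ there is an explicit linear space of $n'\times n'$ matrices over $\F_\ell$, of codimension $tn'$, whose nonzero elements have rank greater than $t$~\cite{Delsarte,Gabidulin,Roth}. We call it the Gabidulin code.
\item[(F2)] In a field of characteristic $0$ or greater than $\tau$, a multiset of $\tau$ elements is determined by its power sums of degrees $1,\dots,\tau$ (Newton's identities).
\item[(F3)] For distinct field elements $\beta_0,\dots,\beta_t$ and $0\le a<t$, we have $\sum_i\beta_i^a/\prod_{i'\ne i}(\beta_i-\beta_{i'})=0$ (Lagrange interpolation; $0^0=1$).
\item[(F4)] The field $\F_{\ell^m}$ can be constructed deterministically in time polynomial in $\ell$ and $m$~\cite{Shoup}.
\end{itemize}

\section{Main Results}\label{sec:results}

We prove that the optimal redundancy of a $(\tr,\tc)$-criss-cross deletion correcting code is
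\[
(\tr+\tc)\,n+(\tr+\tc)\log_qn+O(1).
\]

\emph{Lower bound:} (Theorem~\ref{thm:bound}) Every such code has redundancy at least $tn+t\log_qn-\tr\tc-\log_q(\tr!\,\tc!)-o(1)$. Apart from the constant term this is due to~\cite{SunGe}, and for $\tr=\tc=1$ it is due to~\cite{LSG}.

\emph{Code construction:} (Theorem~\ref{thm:main}) Our main result is a code with redundancy $tn+t\log_qn+O(1)$ and polynomial-time encoding and decoding, over every fixed alphabet. For each $(\tr,\tc)\ne(1,1)$ this halves the coefficient of $\log_q n$ in the existence bound of~\cite{SunGe}. The code also corrects insertions (Corollary~\ref{cor:ins}).

\emph{Scope:} The result is asymptotic. The additive constant and the least admissible $n$ are very large, and we have not tried to reduce them. For $(\tr,\tc)=(1,1)$ the codes of~\cite{LSG} remain better.

\section{Upper Bound on the Cardinality}\label{sec:bound}

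We follow the division into good and bad arrays used in~\cite{Bitar}, with a notion of badness close to that of~\cite{LSG}.

\begin{theorem}\label{thm:bound}
Every $(\tr,\tc)$-criss-cross deletion correcting code $\cC\subseteq\Sigma_q^{n\times n}$ satisfies
\[
|\cC|\le(1+o(1))\,\frac{\tr!\,\tc!\;q^{(n-\tr)(n-\tc)}}{n^{t}}.
\]
\end{theorem}

\begin{IEEEproof}
Call a row \emph{bad} if it shares a subsequence of length $n-\tc$ with a later row. Call a column bad if it shares a subsequence of length $n-\tr$ with a later column. An array is \emph{good} if it has at most $t$ bad rows and at most $t$ bad columns.

Given all later rows, at most $n\binom n{\tc}^2q^{\tc}\le n^{2t+1}q^t$ values make a row bad, and likewise for columns. Choosing $t+1$ bad lines and exposing the lines from last to first, we see that the number of arrays that are not good is at most
\[
2n^{t+1}\bigl(n^{2t+1}q^{t-n}\bigr)^{t+1}q^{n^2}=o\bigl(q^{n^2-tn}/n^t\bigr).
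\]

Two different deletion patterns that avoid the bad lines of $\bX$ give different arrays. Indeed, suppose that they give the same array and, by symmetry, that their row sets differ. Let $i$ be the first row deleted by exactly one of them. The output row that comes from row $i$ under one pattern comes from a later row under the other. So row $i$ is bad, a contradiction.

The ball of a good array therefore has at least $\binom{n-t}{\tr}\binom{n-t}{\tc}$ elements. The balls of the codewords are disjoint subsets of a set of size $q^{(n-\tr)(n-\tc)}$, and the bound follows.
\end{IEEEproof}

\section{Component Codes}\label{sec:comp}

We use the parameters
\[
K=2t,\quad Z=2K(t+1)+1,\quad d=8t^2,\quad H=2t^2d,\quad B=\lceil\sqrt n\,\rceil,\quad m=\lceil n^{1/3}\rceil .
\]
Let $p$ be the least prime greater than $3HB$, and let $p_0$ be the least prime that is at least $n^{1/d}$. Thus $p=\Theta(\sqrt n)$ and $p_0=\Theta(n^{1/d})$.

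We also use the polynomial hash functions of Kautz and Singleton~\cite{KS}. For $v\in[n]$, take the polynomial over $\F_{p_0}$ whose coefficients are the $d$ base-$p_0$ digits of $v-1$. For $r\in[H]$, let $f_r(v)\in[0,p_0-1]$ be its value at $r$. Since $H\le p_0$ and $\binom t2d<H$, the following hold.
\begin{itemize}
\item[(H1)] If $u\ne v$, then $f_r(u)=f_r(v)$ for fewer than $d$ values of $r$.
\item[(H2)] For every $V\subseteq[n]$ with $|V|\le t$, some $f_r$ is injective on $V$.
\end{itemize}

\subsection{Zones and Strips}

The \emph{width} $w$ is an integer that will be fixed in Section~\ref{subsec:cons}. It satisfies $w\ge\log_2n$ and $w=O(n^{1/3}\log n)$. Put
\[
W=w+2t,\qquad L=Kw,\qquad N=(Z-1)W .
\]
Note that $N\le B$.

The \emph{zone} of $i\in[n]$ is $z(i)=\min\{\lceil i/W\rceil,Z\}$. Thus $[N]$ is cut into $Z-1$ zones of length $W$, and zone $Z$ is the rest. The \emph{core} of a zone $z<Z$ consists of its middle $w$ indices. The \emph{type} of $i$ is $b(i)=\lfloor(z(i)-1)/K\rfloor\bmod2$.

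The indices in the cores of zones $1,\dots,2K$ are called \emph{leaders}. There are $L$ leaders of each type. The \emph{group} of a leader $i$ is $\{i+2KWa:0\le a\le t\}$. Groups are disjoint subsets of $[N]$, and all members of a group have the same type.

For $k\in[K]$ we define two sequences of $n$ words of length $w$.
\begin{itemize}
\item In \emph{vertical strip} $k$, the $i$-th word is row $i$ restricted to the core of zone $k+Kb(i)$.
\item In \emph{horizontal strip} $k$, the $j$-th word is column $j$ restricted to the core of zone $k+K(1-b(j))$.
\end{itemize}
The vertical strips cover the cells $(i,j)$ where $j$ is a leader and $b(i)=b(j)$. The horizontal strips cover the cells where $i$ is a leader and $b(i)\ne b(j)$. Hence the $2K$ strips are pairwise disjoint.

We write $\tau$ for the number of words that a strip loses, so $\tau=\tr$ for vertical strips and $\tau=\tc$ for horizontal strips. Vertical strip $k$ is \emph{intact} if no deleted column lies in zone $k$ or $k+K$. Horizontal strip $k$ is intact if no deleted row lies in these zones.

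\subsection{Labels}

Let $w_0=\lceil2\log_qn\rceil$. The \emph{prefix} of the $i$-th word of a strip consists of its first $w_0$ symbols, read as an integer $x_i\in[0,q^{w_0}-1]$. The \emph{label} of the word is $\lambda_i=(z(i)-1)q^{w_0}+x_i$.

\begin{claim}\label{claim:labels}
For $\tau\in\{\tr,\tc\}$ there is a set $\cL_\tau$ of $\Omega(q^{w_0(n-\tau)})$ prefix sequences $(x_1,\dots,x_n)$, with a polynomial-time encoder and inverse encoder, such that for every sequence in $\cL_\tau$ the labels are distinct and the set of all labels can be computed in polynomial time from any $n-\tau$ of them.
\end{claim}

The claim is proved in the Appendix by fixing $\tau$ power sums of the labels.

The \emph{rank} of a word is $v$ if its label is the $v$-th smallest in the strip. The \emph{permutation of the strip} maps $v$ to the position $\pi(v)$ of the word of rank $v$. Labels are ordered by zone first, so $\pi$ is \emph{zone-preserving}, that is, $z(\pi(v))=z(v)$.

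A decoder that knows the surviving words and their zones can compute their ranks and the set $V$ of missing ranks. In rank order, the deletions thus become erasures. This use of sorted prefixes appears in~\cite{Lenz}, and deletion codes built from a set and a permutation appear in~\cite{STV}.

\subsection{Registers}

Let $\ell\in\{2,p\}$ and $A=Zp_0^2$. A \emph{coloring} is a map $\chi$ from $[n]$ to a set of at most $A$ colors, which we identify with a subset of $[A]$. We write $\chi(V)$ for the multiset of colors of $V\subseteq[n]$. A \emph{table} is a function from the multisets of $\tau$ colors to $\F_\ell$.

\begin{lemma}\label{lem:reg}
Fix $\tau\in\{\tr,\tc\}$, a coloring $\chi$ and an integer $1\le J\le p_0$. There are $\F_\ell$-linear maps $\kappa_1,\dots,\kappa_J:\F_{\ell^m}^n\to\F_\ell$, called \emph{keys}, and for every list of tables $T_1,\dots,T_J$ a set of vectors $\mathbf u\in\F_{\ell^m}^n$, called \emph{registers}, with the following properties. Here $V$ is any $\tau$-subset of $[n]$.
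\begin{enumerate}
\item[(a)] From $V$ and $(u_v)_{v\notin V}$, without knowing the tables, one can compute $T_j(\chi(V))+\kappa_j(\mathbf u)$ for all $j\in[J]$.
\item[(b)] From $V$, $(u_v)_{v\notin V}$ and the tables, one can compute $\mathbf u$.
\item[(c)] Every choice of $u_{\tau+2},\dots,u_n$ extends to exactly $\ell^m$ registers. Exactly $\ell^{m-1}$ of them have $\kappa_1(\mathbf u)=0$.
\end{enumerate}
The computations in (a) and (b), and indexing the extensions in (c), take polynomial time.
\end{lemma}

\begin{IEEEproof}
For $c\in[A]$ put $e(c)=\sum_{a=1}^\tau c^a(\tau A^\tau+1)^{a-1}$. For a multiset $S$ of $\tau$ colors put $e(S)=\sum_{c\in S}e(c)$. The digits of $e(S)$ in base $\tau A^\tau+1$ are the power sums of $S$, so $e(S)$ determines $S$ by (F2). Let
\[
e_0=\tau e(A)+1,\qquad m_0=\tau(e_0+\lfloor\log_2n\rfloor)+1 .
\]
Then $e(S)<e_0=O(A^{\tau^2})=O(n^{1/4})$. Since $d\ge32$, we have $Jm_0=O(n^{9/32})$, and so $Jm_0\le m$.

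Let $1,\theta,\dots,\theta^{m-1}$ be a basis of $\F_{\ell^m}$ over $\F_\ell$. Let $g_v$ be the polynomial whose coefficients are the binary digits of $v$, and set
\[
\alpha_v=\theta^{e(\chi(v))}+\theta^{e_0}g_v(\theta),\qquad v\in[n].
\]
These elements are distinct. As a polynomial in $\theta$, the product $\prod_{v\in V}\alpha_v$ has degree less than $m_0$, and its only term of degree less than $e_0$ is $\theta^{e(\chi(V))}$.

Define a linear map $\varphi:\F_{\ell^m}\to\F_\ell$ by $\varphi(\theta^{(j-1)m_0+e(S)})=T_j(S)$ for all $j$ and $S$, and by $\varphi=0$ on the other basis elements. Then
\begin{equation}\label{eq:lookup}
\varphi\Bigl(\theta^{(j-1)m_0}\prod_{v\in V}\alpha_v\Bigr)=T_j(\chi(V)).
\end{equation}
Let $\Tr$ be the trace to $\F_\ell$, and let $\sigma$ be the unique element with $\varphi(x)=\Tr((-1)^\tau\sigma x)$ for all $x$. Put $M_a=\sum_{v=1}^n\alpha_v^au_v$. We call $\mathbf u$ a register if
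\begin{equation}\label{eq:reg}
M_0=\sigma\quad\text{and}\quad M_a=0\ \text{ for }1\le a<\tau,
\end{equation}
and we define $\kappa_j(\mathbf u)=\Tr(\theta^{(j-1)m_0}M_\tau)$. The tables enter only through $\sigma$.

For (a), let $\Lambda(x)=\prod_{v\in V}(x-\alpha_v)$. By~\eqref{eq:reg},
\[
\sum_{v\notin V}\Lambda(\alpha_v)u_v=\sum_{v=1}^n\Lambda(\alpha_v)u_v=M_\tau+(-1)^\tau\sigma\prod_{v\in V}\alpha_v .
\]
The left side is known. Multiply it by $\theta^{(j-1)m_0}$, take the trace, and apply~\eqref{eq:lookup}.

For (b), the tables give $\sigma$, and~\eqref{eq:reg} is a Vandermonde system in $(u_v)_{v\in V}$.

For (c), equations~\eqref{eq:reg} and any prescribed value of $M_\tau$ form a Vandermonde system in $u_1,\dots,u_{\tau+1}$. So the extensions are indexed by $M_\tau\in\F_{\ell^m}$, and $\kappa_1=\Tr(M_\tau)$.
\end{IEEEproof}

A register is \emph{open} if $J=1$ and its key is required to be $0$. For an open register, part (a) gives the table entry itself.

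A register is \emph{stored} in a strip as follows. Let $w_\ell=\lfloor m\log_q\ell\rfloor$ and identify $\F_{\ell^m}$ with $[0,\ell^m-1]$. We require $u_v<q^{w_\ell}$ for $v\ge\tau+2$. For every $v$, we write $u_v\bmod q^{w_\ell}$ in $w_\ell$ designated symbols of the word of \emph{rank} $v$. For $v\le\tau+1$, the quotient $\lfloor u_v/q^{w_\ell}\rfloor$ belongs to $\Sigma_q$. These $\tau+1$ \emph{overflow symbols} are kept outside the strips. By Lemma~\ref{lem:reg}(c), the number of registers that can be stored does not depend on the tables, and it is at least
\begin{equation}\label{eq:count}
q^{w_\ell(n-\tau)},\qquad\text{or}\qquad q^{w_\ell(n-\tau)}/\ell\ \text{ for an open register.}
\end{equation}

\subsection{Signatures}

We next show that $2|V|$ elements of $\F_p$, chosen according to $V$, locate the missing ranks $V$. One element fewer is needed for each missing rank in $[N]$. For a permutation $\pi$ of $[n]$ define the VT-type sums
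\[
S_s(c)=\sum_{u:\,f_s(u)=c}\pi(u),\qquad
F_\varepsilon(v)=\sum_{s=1}^H\Bigl\lfloor\frac{S_s(f_s(v))}{B^\varepsilon}\Bigr\rfloor\quad(\varepsilon=0,1).
\]
Let
\[
\cQ(V)=\{(v,0):v\in V\}\cup\{(v,1):v\in V,\ v>N\}.
\]
The \emph{signature} $\sig_V(\pi)$ is the vector of the residues $F_\varepsilon(v)\bmod p$ for $(v,\varepsilon)\in\cQ(V)$, in lexicographic order.

\begin{lemma}\label{lem:sig}
Let $1\le|V|\le t$, and let $\pi,\pi'$ be zone-preserving permutations that place the elements of $[n]\setminus V$ in the same relative order. If $\sig_V(\pi)=\sig_V(\pi')$, then $\pi=\pi'$.
\end{lemma}

\begin{IEEEproof}
Put $\delta(u)=\pi(u)-\pi'(u)$. Say that $u$ \emph{crosses} $x\in[n]$ if exactly one of $\pi(u),\pi'(u)$ is at most $x$. The sets $\{u\notin V:\pi(u)\le x\}$ and $\{u\notin V:\pi'(u)\le x\}$ are initial segments of the same order. So the number of $u\notin V$ that cross $x$ is the absolute difference of their sizes. This equals
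\[
\bigl|\,|\{v\in V:\pi(v)\le x\}|-|\{v\in V:\pi'(v)\le x\}|\,\bigr|,
\]
which is at most the number of $v\in V$ that cross $x$. Summing over $x$ gives
\begin{equation}\label{eq:disp}
\sum_{u\notin V}|\delta(u)|\le\sum_{v\in V}|\delta(v)|.
\end{equation}

Suppose that $\pi\ne\pi'$, and choose $v\in V$ for which $\Delta=|\delta(v)|$ is largest. By~\eqref{eq:disp}, $\Delta>0$ and $\sum_u|\delta(u)|\le2t\Delta$. Let $\eta=F_0(v)-F_0'(v)$, where primes refer to $\pi'$. Then
\[
\eta=\sum_{u=1}^n|\{s:f_s(u)=f_s(v)\}|\;\delta(u).
\]
The term $u=v$ has absolute value $H\Delta$. By (H1), the other terms contribute at most $2td\Delta\le H\Delta/2$ in absolute value. Hence $0<|\eta|\le2H\Delta$. Since $p$ divides $\eta$, we get a contradiction once we show that $|\eta|<p$.

If $v\le N$, then $\pi(v),\pi'(v)\le N\le B$, so $|\eta|\le2HB<p$.

If $v>N$, we use $0\le F_0(v)-BF_1(v)<HB$ and the same bound for $\pi'$. They give
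\[
|F_1(v)-F_1'(v)|<\frac{|\eta|}B+H\le\frac{2Hn}B+H\le3HB<p .
\]
The signatures agree at $(v,1)$, so $F_1(v)=F_1'(v)$. Therefore $|\eta|<HB<p$.
\end{IEEEproof}

\subsection{The Erasure Code}

The strips will carry about $tL$ symbols of redundancy, so only $t(n-L)$ symbols are left for correcting erasures. Moreover, a strip that is not intact must be repaired before its own redundancy can be used. The following code meets both requirements.

Write $q$ as a product of primes and identify $\Sigma_q$ with the corresponding product of prime fields. We impose the conditions below on each factor separately. In this subsection we may therefore assume that $\Sigma_q=\F_q$ is a prime field.

Let $\bD$ be the $(n-2L)\times n$ matrix, with rows indexed by the non-leaders, defined as follows. If $i$ is in the group of the leader $i'$, then $(\bD\mathbf x)_i=x_i-x_{i'}$. If $i$ is in no group, then $(\bD\mathbf x)_i=x_i$. The kernel of $\bD$ consists of the vectors that are constant on each group and zero outside the groups. A nonzero vector of this form has weight at least $t+1$, so any $t$ columns of $\bD$ are linearly independent.

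The \emph{spare word} $\xi_i$ of row $i$ is its restriction to the leaders $j$ with $b(j)\ne b(i)$. The spare word $\zeta_j$ of column $j$ is its restriction to the leaders $i$ with $b(i)=b(j)$. We view spare words as elements of $\F_{q^L}$ through a linear bijection. Fix distinct $\beta_1,\dots,\beta_n\in\F_{q^L}$. Put $\mu_i=\prod_{i'\in G\setminus\{i\}}(\beta_i-\beta_{i'})^{-1}$ if $i$ is in a group $G$, and $\mu_i=1$ otherwise. Let $\cE$ be the set of arrays $\bX$ such that
\begin{itemize}
\item[(E1)] $\bD\bX\bD^T$ belongs to the Gabidulin code of (F1), with $n'=n-2L$;
\item[(E2)] $\sum_i\mu_i\beta_i^a\xi_i=0$ for $0\le a<\tr$;
\item[(E3)] $\sum_j\mu_j\beta_j^a\zeta_j=0$ for $0\le a<\tc$.
\end{itemize}

\begin{lemma}\label{lem:erasure}
Let $\bX,\bX'\in\cE$ agree outside a set $\Prow$ of $\tr$ rows and a set $\Pcol$ of $\tc$ columns.
\begin{enumerate}
\item[(a)] In every vertical strip, their $i$-th words agree for all $i\notin\Prow$. In every horizontal strip, their $j$-th words agree for all $j\notin\Pcol$.
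\item[(b)] If $\bX$ and $\bX'$ agree on all strips, then $\bX=\bX'$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The difference $\bE=\bX-\bX'$ lies in $\cE$ and can be written as
\begin{equation}\label{eq:cross}
\bE=\sum_{i\in\Prow}\ve_i\vr_i^T+\sum_{j\in\Pcol}\vc_j\ve_j^T .
\end{equation}
It has rank at most $t$, so (E1) gives $\bD\bE\bD^T=0$. The vectors $\bD\ve_i$, $i\in\Prow$, are independent. Hence $\bD\vr_i=\sum_{j\in\Pcol}\gamma_{ij}\bD\ve_j$ for some scalars $\gamma_{ij}$. Replace $\vr_i$ by $\vr_i-\sum_j\gamma_{ij}\ve_j$ and $\vc_j$ by $\vc_j+\sum_i\gamma_{ij}\ve_i$. This preserves~\eqref{eq:cross} and makes $\bD\vr_i=0$ for all $i$. Since the vectors $\bD\ve_j$, $j\in\Pcol$, are independent, we then also have $\bD\vc_j=0$ for all $j$.

In the array $\vc_j\ve_j^T$, the spare words of the rows are constant on each group and zero outside the groups. By (F3), this array satisfies (E2). So the first sum in~\eqref{eq:cross} satisfies (E2) as well. It has at most $\tr$ nonzero rows, and (E2) is a nonsingular scaled Vandermonde system in their spare words. These words therefore vanish. As $\vr_i\in\ker\bD$, it follows that $\vr_i$ is supported on the groups of type $b(i)$. In the same way, (E3) shows that $\vc_j$ is supported on the groups of type $1-b(j)$.

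Thus the first sum in~\eqref{eq:cross} is supported on cells with $b(i)=b(j)$, and the second on cells with $b(i)\ne b(j)$. On the vertical strips $\bE$ equals the first sum, and on the horizontal strips it equals the second. This proves (a). If $\bE$ vanishes on all strips, then each $\vr_i$ and each $\vc_j$ vanishes at every leader, and so is zero. This proves (b).
\end{IEEEproof}

Let $n_0=\lfloor n/2\rfloor$. The \emph{parity cells} are the cells of the spare words of rows $n_0+1,\dots,n_0+\tr$, the cells of the spare words of columns $n_0+1,\dots,n_0+\tc$, and the cells $(i,j)$ with $i\in[n_0+1,n_0+t]$ and $j$ a non-leader. There are $tL+t(n-2L)=t(n-L)$ parity cells, and none lies in a strip.

\begin{claim}\label{claim:parity}
Every filling of the other cells extends to a unique array in $\cE$.
\end{claim}

\begin{IEEEproof}
Condition (E2) involves only leader columns, so it involves only the parity cells of the first kind, and it determines them. Likewise, (E3) determines those of the second kind. Adding a value to a cell $(i,j)$ of the third kind adds it to entry $(i,j)$ of $\bD\bX\bD^T$ and changes no other entry. These cells thus control $t$ full rows of $\bD\bX\bD^T$. The matrices supported on these rows have rank at most $t$ and form a space of dimension $tn'$. This space is a complement of the Gabidulin code, so exactly one choice satisfies (E1).
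\end{IEEEproof}

\section{Construction}\label{sec:cons}

We now combine the components and prove the main result.

\begin{theorem}\label{thm:main}
Fix $q\ge2$ and $\tr,\tc\ge1$. For all sufficiently large $n$, the code $\cC_n$ of Construction~\ref{cons} is a $(\tr,\tc)$-criss-cross deletion correcting code with
\[
R(\cC_n)\le(\tr+\tc)\,n+(\tr+\tc)\log_qn+O(1).
\]
It has a deterministic encoder and a deterministic decoder that run in time polynomial in $n$.
\end{theorem}

\begin{cor}\label{cor:ins}
The code $\cC_n$ also corrects the insertion of $\tr$ rows and $\tc$ columns in polynomial time.
\end{cor}

\subsection{The Construction}\label{subsec:cons}

\emph{Intuition:} By Lemma~\ref{lem:sig}, the signature of one intact vertical strip locates the deleted rows. It consists of at most $2\tr$ elements of $\F_p$, that is, $\tr\log_qn+O(1)$ symbols, and we can pay for it only once. Every vertical strip therefore offers its signature masked by keys, which by~\eqref{eq:count} costs nothing beyond the erasure checks. Then $2\tr$ horizontal strips each reveal one mask, for the first intact vertical strip. A deleted row may damage one of these horizontal strips. Such a row lies in $[N]$, so the signature is then one element shorter.

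We list the registers used for locating rows. Let $\pi_k$ be the permutation of vertical strip $k$, and let $S^k_s$ be its sums $S_s$.

\emph{Locating registers:} Let $V$ be a set of $\tr$ ranks. Call $h\in[2\tr]$ \emph{safe} for $V$ if no element of $V$ lies in zone $h$ or $h+K$. An element $v\le N$ makes at most one $h$ unsafe, and an element $v>N$ makes none unsafe. So at least $g=|\cQ(V)|$ values are safe. Let $h_1<\dots<h_g$ be the first $g$ of them.
\begin{itemize}
\item[(R1)] For $k\in[K]$, $h\in[2\tr]$ and $r,s\in[H]$, vertical strip $k$ stores a register with $\ell=p$, $J=1$ and coloring $\chi(v)=(f_r(v),f_s(v),z(v))$. If $f_r$ is injective on $V$ and $h=h_j$ for some $j\in[g]$, its table has the entry
\[
T(\chi(V))=2^r\Bigl\lfloor\frac{S^k_s(f_s(v))}{B^\varepsilon}\Bigr\rfloor\bmod p,
\]
where $(v,\varepsilon)$ is the $j$-th element of $\cQ(V)$ in the lexicographic order of the pairs $(f_r(v),\varepsilon)$. All other entries are $0$. This rule depends on $V$ only through $\chi(V)$, so the table is well defined. Let $\kappa_{k,h}\in\F_p$ be the sum of the keys of these registers over all $r$ and $s$.
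\item[(R2)] For $h\in[2\tr]$, horizontal strip $h$ stores an open register with $\ell=p$ and coloring $z$. Its table maps a multiset of $\tc$ zones to $\kappa_{k,h}$, where $k\in[K]$ is least such that neither $k$ nor $k+K$ is in the multiset. Such a $k$ exists because $K>\tc$.
\end{itemize}

\emph{Linking registers:} These match the missing ranks of different strips. Take distinct $k,k'\in[K]$, indices $r,s\in[H]$ and $x,y\in[\tr]$. Let $\nu(c,c')$ be the number of rows $i$ with $f_r(\pi_k^{-1}(i))=c$ and $f_s(\pi_{k'}^{-1}(i))=c'$. For each tuple $(k,k',r,s,x,y)$ there are two registers.
\begin{itemize}
\item[(R3)] Vertical strip $k$ stores a register with $\ell=2$, coloring $f_r$ and $J=p_0$ tables, indexed by $c'\in[0,p_0-1]$. Table $c'$ maps a multiset to $\nu(c,c')\bmod2$, where $c$ is the $x$-th smallest element of the multiset.
\item[(R4)] Vertical strip $k'$ stores an open register with $\ell=2$ and coloring $f_s$. Its table maps a multiset to the key with index $c'$ of the register in (R3), where $c'$ is the $y$-th smallest element of the multiset.
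\end{itemize}

The registers for locating columns are obtained from (R1)--(R4) by exchanging rows with columns, vertical with horizontal, and $\tr$ with $\tc$. We refer to them by the same names. Finally, we add \emph{dummy} registers, which are not open and have a constant coloring and one zero table, until all $2K$ strips store the same number $a_\ell$ of registers for each $\ell\in\{2,p\}$. The numbers $a_2$ and $a_p$ do not depend on $n$. We set
\[
w=w_0+a_2w_2+a_pw_p=O(n^{1/3}\log n).
\]

\emph{Auxiliary cells:} As in~\cite{Bitar,Welter}, a few fixed symbols serve as markers. For each $x\in\{W,2W,\dots,N\}$ and each $j\in[n-t,n]$ we require
\begin{equation}\label{eq:marker}
X_{i,j}=X_{j,i}=\begin{cases}0,&x-t<i\le x,\\ 1,&x<i\le x+t.\end{cases}
\end{equation}
In addition, each overflow symbol fills its own $(t+1)\times(t+1)$ block. These blocks are placed one after another along the main diagonal, starting at the cell $(N+t+1,N+t+1)$. There are $O(1)$ auxiliary cells in total. Both coordinates of each are non-leaders, and none is in rows $n_0+1,\dots,n_0+t$. So they are disjoint from the strips and from the parity cells.

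\begin{construction}\label{cons}
The code $\cC_n$ consists of the arrays $\bX\in\cE$ that satisfy~\eqref{eq:marker} and in which every strip has its prefix sequence in $\cL_\tau$ and stores the registers listed above, with the overflow symbols in their blocks.
\end{construction}

\subsection{Encoder}\label{subsec:enc}

The encoder makes the following choices in order.
\begin{enumerate}
\item For each strip it chooses a prefix sequence in $\cL_\tau$. This fixes all ranks and permutations, and hence the tables in (R1) and (R3).
\item It chooses and stores the registers (R1), (R3) and the dummy registers. Their keys fix the tables in (R2) and (R4).
\item It chooses and stores the open registers (R2) and (R4), and fills the auxiliary cells.
\item It fills all remaining cells, other than the parity cells, with arbitrary symbols.
\item It computes the parity cells by Claim~\ref{claim:parity}.
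\end{enumerate}
The number of options at each point does not depend on the earlier choices. A message is therefore turned into a sequence of choices by a mixed-radix expansion. Every codeword arises in this way, and the choices can be read back from it. By Claim~\ref{claim:labels}, Lemma~\ref{lem:reg} and (F4), the encoder and its inverse run in polynomial time.

\subsection{Decoder}\label{subsec:dec}

Let $\bY$ be obtained from $\bX\in\cC_n$ by deleting the rows $\Prow$ and the columns $\Pcol$. Each entry $Y_{i,j}$ equals $X_{i',j'}$ for some $i'\in[i,i+\tr]$ and $j'\in[j,j+\tc]$.

\emph{Step 1 (zones and overflow symbols):} If an overflow block starts at $(i,i)$, its symbol is $Y_{i,i}$. Next, let $x\in\{W,2W,\dots,N\}$. The last column of $\bY$ comes from one of the last $t+1$ columns of $\bX$. Rows $x-t+1,\dots,x$ of $\bY$ come from rows of $\bX$ in $[x-t+1,x+t]$, and exactly $|\Prow\cap[x]|$ of them come from rows after $x$. By~\eqref{eq:marker}, $|\Prow\cap[x]|$ is the number of ones in these $t$ rows of the last column of $\bY$. Columns are treated in the same way. The decoder now knows the number of deleted rows and columns in every zone. Hence it knows the zone of every line of $\bY$ and which strips are intact.

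Call a strip \emph{readable} once the decoder knows its $n-\tau$ surviving words, in order. For a readable strip, Claim~\ref{claim:labels} gives the set of labels, the ranks of the surviving words and the set of missing ranks. Together with the overflow symbols, this gives the surviving coordinates of every register in the strip, so Lemma~\ref{lem:reg}(a) applies. Every intact strip is readable, because its two cores appear in $\bY$ at known places and the type of each surviving line is known.

\emph{Step 2 (positions):} Let $k$ be the first intact vertical strip and let $V$ be its set of missing ranks. The zones of $V$ are those of $\Prow$, so the horizontal strips $h_1,\dots,h_g$ are intact. The zones of their missing ranks are those of $\Pcol$. Their registers (R2) therefore reveal $\kappa_{k,h_1},\dots,\kappa_{k,h_g}$.

For $j\in[g]$, the decoder applies Lemma~\ref{lem:reg}(a) to the registers (R1) with indices $k$ and $h_j$. It sums the results over $r$ and $s$ and subtracts $\kappa_{k,h_j}$. For a fixed $r$ such that $f_r$ is injective on $V$, the table entries sum over $s$ to $2^rF_\varepsilon(v)$, with $(v,\varepsilon)$ as in (R1). So the $g$ results form the vector
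\[
\mathbf G\cdot\sig_V(\pi_k)\bmod p,\qquad\mathbf G=\sum_{r:\ f_r\text{ injective on }V}2^r\,\mathbf\Pi_r .
\]
Here $\mathbf\Pi_r$ is the permutation matrix that sorts $\cQ(V)$ by $(f_r(v),\varepsilon)$, and it is known to the decoder.

The sum is nonempty by (H2). If $r_0$ is its largest index, then every nonzero real vector $\mathbf x$ satisfies
\[
\|\mathbf G\mathbf x\|_2\ge\Bigl(2^{r_0}-\sum_{1\le r<r_0}2^r\Bigr)\|\mathbf x\|_2>0 .
\]
Thus $\det\mathbf G$ is a nonzero integer, and its absolute value is at most $2^{2t(H+1)}<p$. So $\mathbf G$ is invertible modulo $p$, and the decoder obtains $\sig_V(\pi_k)$.

The decoder now tries the at most $n^{\tr}$ ways of inserting $V$ into the sequence of surviving ranks. By Lemma~\ref{lem:sig}, exactly one gives a zone-preserving permutation with this signature. This yields $\pi_k$ and $\Prow=\pi_k(V)$. Symmetrically, the decoder finds $\Pcol$ and the permutation of the first intact horizontal strip.

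\emph{Step 3 (repairing the strips):} By solving linear systems, the decoder finds some $\bX'\in\cE$ that gives $\bY$ when $\Prow$ and $\Pcol$ are deleted. One exists, since $\bX$ is such an array. By Lemma~\ref{lem:erasure}(a), the surviving words of all strips are correct in $\bX'$. All strips are now readable.

\emph{Step 4 (all permutations):} Let $k'\ne k$ and let $V'$ be the set of missing ranks of vertical strip $k'$. By (H2), choose $r$ and $s$ such that $f_r$ is injective on $V$ and $f_s$ is injective on $V'$. Take $v\in V$ and $v'\in V'$. Suppose that $c=f_r(v)$ is the $x$-th smallest element of $f_r(V)$ and $c'=f_s(v')$ is the $y$-th smallest element of $f_s(V')$.

For the tuple $(k,k',r,s,x,y)$, register (R3) gives $\nu(c,c')$ plus the key with index $c'$, modulo $2$. Register (R4) gives that key. The decoder knows both ranks of every surviving row, so it can subtract the contribution of these rows to $\nu(c,c')$. By injectivity, the remainder is $1$ if $v$ and $v'$ belong to the same deleted row, and $0$ otherwise. This determines $\pi_{k'}$ on $V'$. Its other values are the known positions of the surviving rows. The horizontal strips are handled symmetrically. The decoder now knows the permutation and the prefix sequence of every strip.

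\emph{Step 5 (all strips):} From the permutations the decoder computes the tables in (R1) and (R3). By Lemma~\ref{lem:reg}(b) it recovers these registers and the dummy registers. Their keys give the tables in (R2) and (R4), and Lemma~\ref{lem:reg}(b) recovers those registers too. All strips of $\bX$ are now known.

\emph{Step 6 (the array):} By Lemma~\ref{lem:erasure}(b), $\bX$ is the only array in $\cE$ that has these strips and gives $\bY$ when $\Prow$ and $\Pcol$ are deleted. The decoder finds it by solving linear systems.

Each step takes polynomial time.

\subsection{Redundancy of the Code}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
In view of Sections~\ref{subsec:enc} and~\ref{subsec:dec}, it remains to count the choices of the encoder. By Claim~\ref{claim:labels} and~\eqref{eq:count}, a strip offers $\Omega(q^{w(n-\tau)})$ choices, divided by $\ell$ for each of its open registers. There are $O(1)$ open registers with $\ell=2$ and exactly $2\tr+2\tc=2t$ with $\ell=p$. The first three steps of the encoder thus offer
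\[
\Omega\bigl(q^{L(n-\tr)}\,q^{L(n-\tc)}\,p^{-2t}\bigr)=\Omega\bigl(q^{2nL-tL}\,n^{-t}\bigr)
\]
choices. The fourth step fills $n^2-2nL-t(n-L)-O(1)$ cells freely. Multiplying, we get
\[
|\cC_n|=\Omega\bigl(q^{n^2-tn}\,n^{-t}\bigr),
\]
that is, $R(\cC_n)\le tn+t\log_qn+O(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:ins}]
We need only the easy direction of the equivalence between insertions and deletions~\cite{Bitar,Stylianou}. Two $n\times n$ subarrays of an $(n+\tr)\times(n+\tc)$ array use at least $n-\tr$ common rows and $n-\tc$ common columns, so their deletion balls meet. The received array therefore contains only one codeword. The decoder tests each of the $O(n^t)$ subarrays for membership in $\cC_n$ by applying the inverse encoder and encoding again.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

For every fixed alphabet and all fixed $\tr,\tc\ge1$, the sphere-packing bound for $(\tr,\tc)$-criss-cross deletions is tight up to a constant factor in the code size, and it is attained by codes with polynomial-time algorithms.

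Several questions remain. We do not know whether the constant term given by Theorem~\ref{thm:bound} is attained when $(\tr,\tc)\ne(1,1)$. It would be useful to reach the same redundancy at practical array sizes and in time $O(n^2)$. Finally, our code is designed for one pair $(\tr,\tc)$. It does not settle the model of~\cite{Welter}, where only the sum $\tr+\tc$ is known in advance.

\appendices
\section{Proof of Claim~\ref{claim:labels}}

We use power sums as in~\cite{GS}. The encoder combines enumerative coding~\cite{Cover} with a pessimistic estimator~\cite{Raghavan}.

Put $Q=q^{w_0}$, so that $n^2\le Q\le qn^2$. Let $p_1$ be the least prime that is at least $ZQ$. All labels lie in $[0,p_1-1]$. The \emph{syndrome} of a prefix sequence is the vector $\bigl(\sum_i\lambda_i^a\bmod p_1\bigr)_{a=1}^{\tau}$. Given the syndrome and $n-\tau$ labels, we know the power sums of the other $\tau$ labels. By (F2) these determine the missing labels, which can be found by exhaustive search. It therefore suffices to encode into sequences with distinct labels and one fixed syndrome.

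Let $\mathbf s$ be a syndrome and let $\mathbf x=(x_1,\dots,x_k)$, $0\le k\le n$, be a partial sequence. Let $C(\mathbf x)$ be the number of completions of $\mathbf x$ with syndrome $\mathbf s$. Let $C_{ij}(\mathbf x)$ be the number of these with $\lambda_i=\lambda_j$. Define
\[
\omega_{\mathbf s}(\mathbf x)=C(\mathbf x)-\sum_{i<j}C_{ij}(\mathbf x).
\]
Each count is computed in polynomial time by dynamic programming over the $p_1^\tau$ partial syndromes. For $C_{ij}$, one first fixes the common value of $\lambda_i$ and $\lambda_j$.

For the empty sequence we have
\[
\sum_{\mathbf s}\omega_{\mathbf s}(\emptyset)\ge Q^n-\binom n2Q^{n-1}\ge\frac{Q^n}2 .
\]
Fix the first $\mathbf s$ that maximizes $\omega_{\mathbf s}(\emptyset)$ and write $\omega=\omega_{\mathbf s}$. Then $\omega(\emptyset)\ge Q^n/(2p_1^\tau)=\Omega(Q^{n-\tau})$.

For $k<n$, the value $\omega(\mathbf x)$ is the sum of $\omega$ over the $Q$ one-step extensions of $\mathbf x$. Hence it is at most the sum of $\omega^+=\max\{\omega,0\}$ over these extensions. For $k=n$ we have $\omega(\mathbf x)\le1$, with equality exactly when $\mathbf x$ has syndrome $\mathbf s$ and distinct labels.

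The encoder starts with $\mathbf x=\emptyset$ and a message $I\in[\omega(\emptyset)]$, and it maintains $1\le I\le\omega(\mathbf x)$. At each step it assigns to the extensions $\mathbf x'$ of $\mathbf x$, in order, consecutive intervals of positive integers of lengths $\omega^+(\mathbf x')$. These intervals cover $[\omega(\mathbf x)]$. The encoder moves to the extension whose interval contains $I$ and subtracts from $I$ the lengths of the earlier intervals. After $n$ steps, $I=\omega(\mathbf x)=1$, so $\mathbf x$ has the required properties. The message equals $1$ plus the total amount subtracted, which can be computed from $\mathbf x$. We take $\cL_\tau$ to be the image of this encoder. \hfill$\blacksquare$

\end{document}
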